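# Robust Inference for Large Portfolios: When Heavy Tails Cost Nothing

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study when $T$ elliptical returns on $d$ assets can be converted, with vanishing total variation error, into $T$ Gaussian returns having the same covariance matrix up to scale. The volatility process is arbitrary: it needs no moments, stationarity or mixing. When $T\ge C_0d$ and $\log T=o(d)$, we answer the question for every family of covariance matrices. The conversion exists if and only if the family can be estimated from Gaussian data with squared relative Frobenius error $o(d^2/T)$, up to a constant factor in the sample size allowed for that estimation. The conversion is explicit, and it also works when $d$ is much larger than $T$, in particular for sparse approximate factor models. As a consequence, Gaussian confidence bounds for portfolio risk, including bounds for optimized portfolios, carry over to heavy-tailed returns.

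## 1 Introduction

Consider returns $R_1,\dots,R_T\in\mathbb R^d$ with covariance matrix $\Sigma$. A portfolio $\mathbf w$ has risk

$$\mathrm{Risk}(\mathbf w)=(\mathbf w^\top\Sigma\mathbf w)^{1/2}.$$

To report this risk one needs an estimate of $\Sigma$ and a confidence bound for its error. Both are hard to obtain when $d$ is large and the returns have heavy tails.

Fan, Liao and Shi (2015) construct such a bound, the H-CLUB, under exponential tails. Fan, Han, Liu and Vickers (2015) rebuild it for elliptical returns using ranks and quantiles. With unknown volatilities, their theory needs more than four moments and either extra data or a subsample. It treats a fixed portfolio, or an estimate of one that is accurate coordinate by coordinate. They leave open the theory for factor-based estimators and for other functionals of $\Sigma$.

That work belongs to a large literature in which Gaussian procedures are adapted to elliptical data one at a time. The question behind the literature is whether elliptical data are as good as Gaussian data for all purposes at once. This is a question about equivalence of experiments in the sense of Le Cam, and it is the subject of this paper.

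Call a family $\Theta$ *learnable* if, from Gaussian data, its members can be estimated up to scale with squared relative Frobenius error $o\{\min(d,d^2/T)\}$. When $T\ge d$, this asks for an estimator that beats the sample covariance matrix by a diverging factor. We prove the following.

1. **Learnability is sufficient.** If $\Theta$ is learnable from $T/4$ observations, then $T$ elliptical returns can be turned into $T$ Gaussian returns. No observation is lost. The only side condition is the existence of a crude pilot estimator. It holds for every $\Theta$ if $T\ge C_0d$, and for well-conditioned families in every dimension. It also holds for approximate models with $K$ factors of any strength if $Kd=o(T^2)$.
2. **Learnability is necessary.** Let $d=O(T)$ and $\log T=o(d)$. If any such conversion exists, then $\Theta$ is learnable from $T+2d$ observations. Here $\Theta$ is completely arbitrary.

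The conversion rescales each return and then rotates the sample at random in time. If the pilot has normalized loss $\eta$, an observation-by-observation comparison gives an error of order $\sqrt{T\eta}$. This does not vanish even for diagonal $\Sigma$. Our main technical result shows that the rotation reduces the error to $\sqrt{(1+T/d)\eta}$.

### 1.1 Other Related Work

In fixed dimension, directions carry a fraction $d/(d+2)$ of the Gaussian Fisher information about shape (Tyler, 1987; Hallin and Paindaveine, 2006). In growing dimension, Dümbgen (1998) and Zhang, Cheng and Singer (2016) compare Tyler's estimator with the sample covariance matrix. Lau and Ramachandran (2025) show that it attains the Gaussian operator-norm rate. Fan, Liu and Wang (2018) obtain rates for elliptical factor models. Recent moment-free results include Cen, Yan and Cho (2026) and Wang, Yang and Han (2026), and Feng (2026) surveys the area. These works concern particular statistics and losses. Our results concern the experiments themselves.

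Several ideas in the proofs come from elsewhere.

- Resampling a lost statistic under a pilot estimate is a classical device in the comparison of experiments (Le Cam, 1986).
- Random rotations are used in reductions between statistical problems by Brennan and Bresler (2020). Axelrod et al. (2024) show that simulating data can be easier than learning their law.
- Our score identity is in the spirit of the projection arguments of Artstein et al. (2004) and Johnson and Barron (2004), and of the infinitesimal rotations of Chatterjee and Meckes (2008).
- The converse uses an information-spectrum inequality in the style of Verdú and Han (1994), and a standard likelihood-ratio bound for Hellinger distances (see Zhang, 2006).
- The pilot for factor models is the range finder of Halko, Martinsson and Tropp (2011).

### 1.2 Notation

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms, and $\|\cdot\|_p$ for the $L^p$ norm of a random variable. For an $n\times d$ matrix $V$, let $[V]=V/\|V\|_F$ and $\|V\|_M^2=\operatorname{tr}(VMV^\top)$, and let $s_{\min}(V)$ and $s_{\max}(V)$ be its extreme singular values. The law of an $n\times d$ matrix with independent $N(0,\Sigma)$ rows is $N_n(\Sigma)$. Total variation distance is $d_{\rm TV}$.

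Limits are taken as $T,d\to\infty$, and $\Theta$ may depend on $(T,d)$. The symbols $o_P$ and $O_P$ are uniform over $\Theta$. Positive constants $c,C$ may change from line to line. We put

$$\nu=1+T/d .$$

### 1.3 Paper Organization

Section 2 describes the conversion and the resulting confidence bound. Section 3 states the theory. Section 4 discusses its limits. Section 5 contains the proofs.

## 2 Gaussianized H-CLUB

We work in the following model.

- **(A0).** $R_t=\xi_t\Sigma^{1/2}U_t$, where $U_1,\dots,U_T$ are independent and uniform on the unit sphere and $\xi_1,\dots,\xi_T$ are arbitrary positive random variables. The matrix $\Sigma$ lies in a set $\Theta$ of positive definite matrices that is closed under multiplication by positive scalars.

The $\xi_t$ may depend on each other and on the $U_t$. This covers infinite variance, common GARCH or stochastic volatility, long memory and volatility breaks. Only the directions $R_t/|R_t|$ have a law determined by $\Sigma$, and they identify $\Sigma$ up to scale.

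Let $G\sim N_T(\Sigma)$ and define

$$\Delta(\Theta)=\inf_{\mathcal K}\ \sup_{\Sigma\in\Theta}\ d_{\rm TV}\Big(\mathcal K\big(R_1/|R_1|,\dots,R_T/|R_T|\big),\,[G]\Big),\tag{2.1}$$

where $\mathcal K$ ranges over randomized maps. The directions can be generated exactly from $[G]$. So $\Delta(\Theta)$ is the Le Cam distance between the directions and a Gaussian sample observed up to one common factor.

### 2.1 A Given Pilot

A *pilot* is a nonzero positive semidefinite matrix $M$, intended to approximate a multiple of $\Sigma^{-1}$. Define

$$\Sigma_M=\frac{d\,\Sigma}{\operatorname{tr}(M\Sigma)},\qquad \eta(M,\Sigma)=\frac1d\big\|\Sigma_M^{1/2}M\Sigma_M^{1/2}-I\big\|_F^2 .$$

The loss $\eta$ is unchanged when either argument is rescaled.

Given $n$ returns, draw independent $\rho_t\sim\chi_d$ and a Haar orthogonal $n\times n$ matrix $O$. Set

$$\mathcal K_M(R)=O\,\big(\tilde R_1,\dots,\tilde R_n\big)^\top,\qquad \tilde R_t=\frac{\rho_tR_t}{(R_t^\top MR_t)^{1/2}} .\tag{2.2}$$

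This map depends only on the directions. The rotation can be skipped if the output is used only through its Gram matrix.

### 2.2 A Learned Pilot

Learnability is measured by

$$r_n(\Theta)=\inf_{\widehat M}\ \sup_{\Sigma\in\Theta}\ \mathbb E\min\big\{1,\ \nu\,\eta(\widehat M,\Sigma)\big\},\tag{2.3}$$

where $\widehat M$ ranges over randomized estimators based on a *Gaussian* sample $N_n(\Sigma)$.

We build a pilot from $\lfloor T/3\rfloor$ directions in two stages. First compute a crude pilot $M_0$ from $\lfloor T/12\rfloor$ of them. Then apply $\mathcal K_{M_0}$ to another $\lfloor T/4\rfloor$, and run a Gaussian estimator from (2.3) on the output. Thus only the crude pilot has to be robust.

### 2.3 The Whole Sample

Write $\widehat M(V)$ for a pilot computed from the directions of the first $\lfloor T/3\rfloor$ rows of $V$, using fresh randomness at each call. Split the returns into blocks $R^{(1)},R^{(2)},R^{(3)}$ of sizes $n_1=n_2=\lfloor T/3\rfloor$ and $n_3=T-2n_1$. Put

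$$V_1=\mathcal K_{\widehat M(R^{(3)})}(R^{(1)}),\qquad V_2=\mathcal K_{\widehat M(R^{(3)})}(R^{(2)}),\qquad V_3=\mathcal K_{\widehat M(V_1)}(R^{(3)}).\tag{2.4}$$

The last pilot uses converted data, which removes the circular dependence between the blocks.

It remains to put the blocks on one scale. Let $M_j=\widehat M(V_j)$ for $j=1,2$, draw independent $\rho_j\sim\chi_{n_jd}$, and stack

$$Y_1=\rho_1\frac{\|V_3\|_{M_2}}{\|V_1\|_{M_2}}V_1,\qquad Y_2=\rho_2\frac{\|V_3\|_{M_1}}{\|V_2\|_{M_1}}V_2,\qquad Y_3=\rho_3V_3\tag{2.5}$$

into a $T\times d$ matrix $Y$. Any scale-invariant Gaussian procedure can now be run on $Y$.

### 2.4 The Confidence Bound

A bound on absolute risk also needs the scale. Compute a pilot $M$ from the directions in an initial segment. Let $Y=\mathcal K_M(R)$ be formed from the remaining $n$ returns. With sums over those returns, put

$$\widehat s=\frac1{nd}\sum_tR_t^\top MR_t,\qquad \overline\Sigma=\Big(\frac1{nd}\sum_t\xi_t^2\Big)\Sigma .$$

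If $(\xi_t)$ is independent of $(U_t)$, then $\overline\Sigma$ is the average conditional covariance matrix over the window.

Take any rule designed for Gaussian data that returns a portfolio $\widehat{\mathbf w}(Y)$ and an interval $\mathcal I(Y)$ for its variance. The Gaussianized H-CLUB interval for $\widehat{\mathbf w}^\top\overline\Sigma\widehat{\mathbf w}$ is $\widehat s\,\mathcal I(Y)$.

## 3 Asymptotic Theory

Assumption (A0) holds throughout.

### 3.1 Theory for a Given Pilot

**Theorem 3.1** (Gaussianization). Let $M$ be a fixed pilot, let $\eta=\eta(M,\Sigma)$, and apply (2.2) to $n\ge2$ returns.

(i) There are absolute constants $C,d_0$ such that, for $d\ge d_0$,

$$d_{\rm TV}\big(\mathcal K_M(R),\,N_n(\Sigma_M)\big)\le C\sqrt{(1+n/d)\,\eta}.$$

(ii) Consider any sequence with $n,d\to\infty$ along which $(1+n/d)\eta$ is bounded. Events whose probability tends to zero under $N_n(\Sigma_M)$ also have probability tending to zero under the law of $\mathcal K_M(R)$.

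### 3.2 Theory with a Learned Pilot

We use two assumptions.

- **(A1).** There is a pilot $M_0$, computed from $\lfloor T/12\rfloor$ directions, with $\nu\,\eta(M_0,\Sigma)=O_P(1)$.
- **(A2).** Each $\Sigma\in\Theta$ equals $BB^\top+\Sigma_u$, where $B$ has $K\ge0$ columns and $\Sigma_u$ has condition number at most a constant $\kappa$. Moreover $Kd=o(T^2)$.

Assumption (A2) places no restriction on $B$. When $K=0$ it places none on $d$.

**Proposition 3.2** (crude pilots). Assumption (A1) holds for every $\Theta$ if $T\ge C_0d$, where $C_0$ is an absolute constant. It also holds under (A2).

The next two theorems are the main results.

**Theorem 3.3** (sufficiency). If (A1) holds and $r_{\lfloor T/4\rfloor}(\Theta)\to0$, then $\Delta(\Theta)\to0$. The conversion of Sections 2.2 and 2.3 achieves this.

**Theorem 3.4** (necessity). Let $\Theta$ be arbitrary, $d=O(T)$ and $\log T=o(d)$. If $\Delta(\Theta)\to0$, then $r_{T+2d}(\Theta)\to0$.

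In particular, if $T\ge C_0d$ and $\log T=o(d)$, then for every $\Theta$,

$$r_{\lfloor T/4\rfloor}(\Theta)\to0\quad\Longrightarrow\quad\Delta(\Theta)\to0\quad\Longrightarrow\quad r_{T+2d}(\Theta)\to0 .$$

The constant-factor slack concerns only the test of learnability. The two experiments being compared both have exactly $T$ observations.

**Remark 3.5.** Theorem 3.4 is not an artifact of discarding the lengths $|R_t|$. Its proof uses only finite subsets of $\Theta$. On such a subset, let the $\log\xi_t$ be i.i.d. uniform on a long interval and independent of $(U_t)$. As the interval grows, the lengths become uninformative in total variation. So the theorem also applies to conversions that see the raw returns in the classical i.i.d. elliptical model with unknown radial law.

**Corollary 3.1** (a sharp threshold). Fix $\kappa>1$ and let $1\le b\le d$. Let $\Theta$ consist of all positive definite matrices with condition number at most $\kappa$ and $\Sigma_{jk}=0$ for $|j-k|\ge b$. If $b=o(\min\{T,d\})$, then $\Delta(\Theta)\to0$. If $d=O(T)$ and $\log T=o(d)$, then $\Delta(\Theta)\to0$ if and only if $b=o(d)$.

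Taking $b=d$ shows that, in this regime, equivalence fails for unstructured covariance matrices.

### 3.3 Theory for Factor Models and Portfolio Risk

- **(A3).** From $\lfloor T/4\rfloor$ Gaussian observations one can estimate $\Sigma_u$ with $\|\widehat\Sigma_u-\Sigma_u\|_F=o_P(\|\Sigma_u\|_F)$.

This is weaker than operator-norm consistency, which Fan, Liao and Mincheva (2013) prove for the POET estimator when the factors are pervasive and $\Sigma_u$ is sufficiently sparse.

**Corollary 3.2** (factor models). If $T=O(d)$ and (A2) and (A3) hold, then $r_{\lfloor T/4\rfloor}(\Theta)\to0$ and $\Delta(\Theta)\to0$.

**Corollary 3.3** (Gaussianized H-CLUB). In Section 2.4, let $n\to\infty$ and $(1+n/d)\eta=o_P(1)$, where $\eta=\eta(M,\Sigma)$. Suppose that the Gaussian rule satisfies

$$\mathbb P(\widehat{\mathbf w}^\top\Sigma\widehat{\mathbf w}\in\mathcal I)\to1-\gamma$$

under $N_n(\Sigma)$, uniformly over $\Theta$. Then, under (A0),

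$$\mathbb P\Big\{(1+\bar h)\,\widehat{\mathbf w}^\top\overline\Sigma\widehat{\mathbf w}\in\widehat s\,\mathcal I(Y)\Big\}\to1-\gamma,$$

where $\bar h=O_P(\sqrt{\eta/d}\,\log n)$ does not depend on the rule. If $(\xi_t)$ is independent of $(U_t)$, then $\bar h=o_P(n^{-1/2})$.

The portfolio may depend on $Y$ in any way. The proof of Theorem 3.3 supplies a suitable pilot.

**Remark 3.6.** When $\Delta(\Theta)\to0$, minimax risks for bounded scale-invariant losses agree asymptotically in the two experiments. Every Gaussian limit law of a scale-invariant statistic holds for $Y$ as well. This includes limit laws for statistics built from POET and for the largest sample correlation (Cai and Jiang, 2011). It addresses the two closing questions of Fan, Han, Liu and Vickers (2015), with $Y$ in place of Kendall's tau.

## 4 Conclusion and Discussion

When $T\ge C_0d$ and $\log T=o(d)$, heavy tails and common volatility dynamics cost nothing precisely when the covariance model is learnable, up to the constant-factor slack in Section 3.2. For larger $d$, learnability and a crude pilot remain sufficient.

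The results have four limits.

- We do not prove necessity when $d/T\to\infty$.
- With $K\ge1$ factors, our crude pilot needs $Kd=o(T^2)$.
- Serial dependence enters only through $\xi_t$. It is unrestricted there, but general mixing of the directions is not covered.
- The center is taken as known. If it is unknown and $(\xi_t)$ is independent of $(U_t)$, the differences $R_{2t}-R_{2t-1}$ satisfy (A0), at the cost of half the sample.

It would be interesting to remove the last loss, and to find the analogue of Theorems 3.3 and 3.4 for data observed only through ranks.

## 5 Proofs

We use three standard facts.

- **(F1)** A polynomial $Q$ of degree at most two in Gaussian variables satisfies $\|Q\|_p\le(p-1)\|Q\|_2$ for $p\ge2$.
- **(F2)** Let $Z\sim N_n(I_d)$ with $n\ge2d$. For fixed $p$ and large $d$, the $L^p$ norms of $\|Z^\top Z/n-I\|$ and $n/s_{\min}^2(Z)$ are at most $C_p\sqrt{d/n}$ and $C_p$, respectively. For any $d\le n/2$, we have $s_{\min}^2(Z)\ge n/20$ and $s_{\max}^2(Z)\le4n$ with probability tending to one as $n\to\infty$. See Davidson and Szarek (2001) and Halko et al. (2011, Section 10).
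- **(F3)** If $x=\|\Sigma^{1/2}M\Sigma^{1/2}-I\|_F^2/d\le1/4$, then $\eta(M,\Sigma)\le4x$. Indeed, the eigenvalues of $\Sigma^{1/2}M\Sigma^{1/2}$ have variance at most $x$ and mean at least $1/2$.

### 5.1 Supporting Lemmas

In the first two lemmas, $A=I+H$ is diagonal and positive semidefinite, with $\operatorname{tr}H=0$ and $\eta=\|H\|_F^2/d\le L$. The symbol $\lesssim$ hides constants depending only on $L$ and the moment order $p$, and $d\ge d_0(L,p)$. For $Z\sim N(0,I_d)$ and $s\in[0,1]$, define

$$h(z)=\frac{z^\top Hz}{|z|^2},\qquad m_s=1+sh,\qquad Y_s=\frac{Z}{\sqrt{m_s(Z)}},\qquad C_s=\mathbb E\,Y_sY_s^\top .$$

A dot denotes differentiation in $s$.

**Lemma 5.1.** For $p\ge2$,

$$\|h(Z)\|_p\le\sqrt2\,p\sqrt{\eta/d},\qquad \|1/m_s(Z)\|_p\lesssim1,\qquad \|C_s-I\|_F+\|\dot C_s\|_F\lesssim\sqrt{\eta/d}.$$

The first bound holds for all $d$ and $\eta$. The matrix $C_s$ is diagonal.

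*Proof.* The variables $|Z|$ and $h(Z)$ are independent, and $\||Z|^2\|_p\ge d$. So $\|h\|_p\le\|Z^\top HZ\|_p/d$, and (F1) gives the first bound.

The eigenvalues of $A$ have mean $1$ and mean square at most $1+L$. By the Paley–Zygmund inequality, at least $d/\{4(1+L)\}$ of them exceed $1/2$. Comparison with a chi-square variable gives $\mathbb E(Z^\top AZ)^{-p}\lesssim d^{-p}$. On the other hand,

$$\mathbb E(Z^\top AZ)^{-p}=\mathbb E|Z|^{-2p}\;\mathbb E m_1^{-p}\ge d^{-p}\,\mathbb Em_1^{-p}.$$

Since $1/m_s\le1+1/m_1$, the second bound follows.

Sign symmetry makes $C_s$ diagonal. Its entries are $\mathbb E(Z_j^2/m_s)$, with derivatives $-\mathbb E(Z_j^2h/m_s^2)$. We have

$$\frac1{m_s}=1-sh+\frac{s^2h^2}{m_s},\qquad \frac h{m_s^2}=h-\frac{sh^2(1+m_s)}{m_s^2},\qquad \mathbb E(Z_j^2h)=\frac{2H_{jj}}{d+2}.$$

By Hölder's inequality, the $j$th diagonal entries of $C_s-I$ and $\dot C_s$ are $\lesssim(|H_{jj}|+\eta)/d$ in absolute value. Summing their squares proves the last bound. □

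The next lemma is the key step. It shows that, for rotation-invariant statistics, the score along this path can be replaced by a degenerate $U$-statistic.

**Lemma 5.2.** Let $W_1,\dots,W_n$, with $n\ge2$, be independent copies of $W=C_s^{-1/2}Y_s$. For each $s<1$ there is a kernel $k=k_s$ with the following properties.

(a) $\mathbb E\,k(x,W)=\mathbb E\,k(W,x)=0$ for all $x\ne0$.

(b) $\|k(W_1,W_2)\|_p\lesssim\sqrt\eta$.

(c) Let $f:\mathbb R^{n\times d}\to[0,1]$ be measurable and invariant under left multiplication by orthogonal matrices. Then $F(s)=\mathbb Ef\{(W_1,\dots,W_n)^\top\}$ is absolutely continuous on $[0,1]$, and for almost every $s$,

$$F'(s)=\mathbb E(fS),\qquad S=\frac1{n-1}\sum_{t\ne u}k(W_t,W_u).$$

*Proof.* We drop the subscript $s$. The map $z\mapsto z/\sqrt{m(z)}$ multiplies each ray by a constant. Hence $Y$ has density

$$(2\pi)^{-d/2}\,m(y)^{d/2}\exp\{-m(y)|y|^2/2\}.$$

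Let $q$ be the density of $W$, and write $y=C^{1/2}x$ and $z=\sqrt{m(y)}\,y$. Differentiating $W$ in $s$ with $Z$ fixed gives $\dot W=v(W)$, where

$$v(x)=\{\Lambda+a(x)I\}x,\qquad \Lambda=-\tfrac12\dot CC^{-1},\qquad a(x)=-\frac{h(y)}{2m(y)} .$$

Put $\psi(x)=\nabla\log q(x)+x$ and $J=\nabla v+v\psi^\top$, where $(\nabla v)_{ij}=\partial_jv_i$. Direct differentiation gives

$$\begin{aligned}
\psi(x)&=(I-C)x+sC^{1/2}\big\{-hy+(d/|z|^2-1)(Hy-hy)\big\},\\
\nabla v(x)&=\Lambda+aI-\frac{x\,\{C^{1/2}(Hy-hy)\}^\top}{m^2|y|^2}.
\end{aligned}\tag{5.1}$$

By the continuity equation $\dot q=-\operatorname{div}(qv)$, the score is

$$\sigma(x):=\dot q(x)/q(x)=\langle v(x),x\rangle-\operatorname{tr}J(x).$$

Define

$$k(x,x')=x'^\top J(x)x'-\operatorname{tr}J(x)-\langle v(x),x'\rangle\,\langle x,\psi(x')\rangle .\tag{5.2}$$

*Proof of (a).* We have $\mathbb EWW^\top=I$ for every $s$. The matrix $\mathbb E\,v(W)W^\top$ is diagonal by sign symmetry. Its $j$th entry is $\frac12\frac{d}{ds}\mathbb EW_{(j)}^2=0$, where $W_{(j)}$ is the $j$th coordinate.

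For $s<1$, the fields $qv$ and $qx$ are locally Lipschitz and have Gaussian decay. Integration by parts therefore gives

$$\mathbb EJ(W)=\mathbb E\,v(W)W^\top=0,\qquad \mathbb E\,W\psi(W)^\top=-I+I=0 .$$

These identities make both partial expectations of (5.2) vanish.

*Proof of (b).* By Lemma 5.1 we may assume $I/2\preceq C\preceq2I$. In every fixed $L^p$ norm,

$$|HZ|\lesssim\sqrt{\eta d},\quad |hZ|\lesssim\sqrt\eta,\quad \big|d/|Z|^2-1\big|\lesssim d^{-1/2},\quad |\Lambda Z|+|(I-C)Z|\lesssim\sqrt{\eta/d}.$$

Then (5.1) and Hölder's inequality bound the $L^p$ norms of $|v(W)|$, $|\psi(W)|$, $\|\nabla v(W)\|_F$ and $\|J(W)\|_F$ by a constant times $\sqrt\eta$.

Next, we have

$$C^{1/2}(WW^\top-I)C^{1/2}=\frac{ZZ^\top-I}{m}+\Big(\frac1m-1\Big)I+(I-C).$$

For a fixed matrix $J_0$, this identity, (F1), Lemma 5.1 and $|\operatorname{tr}J_0|\le\sqrt d\|J_0\|_F$ give

$$\|W^\top J_0W-\operatorname{tr}J_0\|_p\lesssim\|J_0\|_F .$$

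Conditioning on $W_1$ shows that the first two terms of $k(W_1,W_2)$ together have norm $\lesssim\sqrt\eta$.

For a fixed vector $e$ we have $\|\langle e,W\rangle\|_{2p}\lesssim|e|$. So each factor in the last term of (5.2) has $L^{2p}$ norm $\lesssim\sqrt\eta$. That term thus has $L^p$ norm $\lesssim\eta\lesssim\sqrt\eta$.

*Proof of (c).* Let $\mathcal D=x'\cdot\nabla_x-x\cdot\nabla_{x'}$ be the generator of the rotations

$$(x,x')\mapsto(x\cos\theta+x'\sin\theta,\ -x\sin\theta+x'\cos\theta).$$

Put $\Phi(x,x')=\langle v(x),x'\rangle\,q(x)q(x')$. Since

$$\mathcal D\log\{q(x)q(x')\}=\langle x',\psi(x)\rangle-\langle x,\psi(x')\rangle,$$

we obtain

$$\frac{\mathcal D\Phi(x,x')}{q(x)q(x')}=x'^\top J(x)x'-\langle v(x),x\rangle-\langle v(x),x'\rangle\langle x,\psi(x')\rangle=k(x,x')-\sigma(x).$$

Rotating rows $t$ and $u$ preserves both Lebesgue measure and $f$. The function $\Phi$ is smooth along almost every orbit, and $\mathcal D\Phi$ is integrable by the bounds above. Integrating along the orbits gives

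$$\mathbb E\big[f\,\{k(W_t,W_u)-\sigma(W_t)\}\big]=0 .$$

Sum over $t\ne u$ and divide by $n-1$. This yields $\mathbb E(fS)=\mathbb E\{f\sum_t\sigma(W_t)\}$.

The last expression is $F'(s)$, by Fubini's theorem and the uniform bound on $\mathbb E|\sigma(W)|$. Continuity at $s=1$ follows from Scheffé's lemma. □

**Lemma 5.3.** If $k$ satisfies Lemma 5.2(a), then $\|S\|_2\le2\|k\|_2$. For each even $p$,

$$\|S\|_p\le4p\|k\|_2+C_p\,n^{-1/p}\|k\|_p .$$

*Proof.* Expand $\mathbb ES^p$. A product of $p$ kernels has mean zero if some index occurs only once. For $p=2$ this gives $\mathbb ES^2\le2n\|k\|_2^2/(n-1)$.

In general, at most $(2p-1)!!\,n^p$ products have every index occurring exactly twice. The expectation of such a product factors over cycles. Each cycle is the trace of a product of Hilbert–Schmidt operators, so the expectation is at most $\|k\|_2^p$ in absolute value.

The other nonzero terms have at most $p-1$ distinct indices. There are at most $C_pn^{p-1}$ of them, each bounded by $\|k\|_p^p$. Finally, use $(2p-1)!!\le(2p)^p$ and $n/(n-1)\le2$. □

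**Lemma 5.4.** Assume (A2) and $T=O(d)$, and rescale so that $I\preceq\Sigma_u\preceq\kappa I$. There is $n_0=o(T)$ such that the projection $P$ onto the orthogonal complement of the first $n_0$ observations satisfies $\|B^\top PB\|_F=o_P(\sqrt d)$.

*Proof.* If $K=0$, take $n_0=0$. Otherwise choose $n_0=o(T)$ with $\sqrt{Kd}=o(n_0)$. Since $K=o(d)$, we also have $K=o(n_0)$.

The span depends only on the directions. We may therefore take the observations to be the rows of $FB^\top+E$, where $F\sim N_{n_0}(I_K)$ and $E\sim N_{n_0}(\Sigma_u)$ are independent. From $P(BF^\top+E^\top)=0$ we get

$$PB=-PN,\qquad N=E^\top F(F^\top F)^{-1}.$$

Given $F$, the matrix $\Sigma_u^{-1/2}E^\top F(F^\top F)^{-1/2}$ is standard Gaussian of size $d\times K$. Hence $\|N\|^2=O_P(d/n_0)$ by (F2). It follows that

$$\|B^\top PB\|_F\le\sqrt K\,\|N\|^2=O_P(\sqrt K\,d/n_0)=o_P(\sqrt d).\qquad\square$$

### 5.2 Proof of Theorem 3.1

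Multiply the output on the right by $\Sigma_M^{-1/2}$ and diagonalize $A=\Sigma_M^{1/2}M\Sigma_M^{1/2}$. Before the rotation $O$, the rows are then independent copies of $Y_1$ from Section 5.1. The target law becomes $N_n(I)$.

Averaging a test function over $O$ makes it invariant and does not change its mean under any $N_n(C)$. Right multiplication by $C_1^{-1/2}$ preserves invariance. Thus Lemma 5.2(c) compares the output with $N_n(C_1)$: the two expectations of a test function are $F(1)$ and $F(0)$.

Lemma 5.1 also gives

$$\mathrm{KL}\{N_n(C_1),N_n(I)\}\le n\|C_1-I\|_F^2\lesssim n\eta/d .\tag{5.3}$$

(i) We may assume $\eta\le1$ and take $L=1$. Lemmas 5.2 and 5.3 give $|F'(s)|\le\|S\|_2\lesssim\sqrt\eta$. So the output is within $C\sqrt\eta$ of $N_n(C_1)$ in total variation. Now apply (5.3) and Pinsker's inequality.

(ii) Let $L$ bound $(1+n/d)\eta$. The divergence in (5.3) is bounded. By the inequality $P(E)\le\{\mathrm{KL}(P,Q)+\log2\}/\log\{1/Q(E)\}$, events that are negligible under $N_n(I)$ are negligible under $N_n(C_1)$. It remains to show that $F(0)\to0$ implies $F(1)\to0$.

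By Lemmas 5.2(b) and 5.3, there is $\Gamma=\Gamma(L)$ such that, for each fixed even $p$, eventually $\sup_s\|S\|_p\le\Gamma p$. Hölder's inequality gives $|F'|\le\Gamma pF^{1-1/p}$. Therefore

$$F(s+\tau)^{1/p}\le F(s)^{1/p}+1/4\qquad\text{for }0\le\tau\le1/(4\Gamma).$$

If $F(s)\to0$, then $\limsup F(s+\tau)\le4^{-p}$ for every even $p$, and so $F(s+\tau)\to0$. Finitely many such steps reach $s=1$. □

### 5.3 Proof of Proposition 3.2

We use Theorem 1.1 of Lau and Ramachandran (2025). For $\epsilon$ below an absolute constant and $n\ge Cd/\epsilon^2$ observations, a positive multiple of Tyler's estimator $\widehat\Sigma$ satisfies

$$\|I-\Sigma^{1/2}\widehat\Sigma^{-1}\Sigma^{1/2}\|\le\epsilon$$

with probability at least $1-e^{-c\epsilon^2n}$. Tyler's estimator depends only on the directions. If $T\ge C_0d$, take $n=\lfloor T/12\rfloor$ and $\epsilon^2=Cd/n$. Then (F3) gives (A1) with $M_0=\widehat\Sigma^{-1}$.

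If $T<C_0d$ and (A2) holds, take $M_0=P$ from Lemma 5.4. Then $\nu$ is bounded, and

$$1+\eta(P,\Sigma)=\frac{d\,\|P\Sigma P\|_F^2}{\{\operatorname{tr}(P\Sigma)\}^2}\le\frac{d\,(\kappa\sqrt d+\|B^\top PB\|_F)^2}{(d-n_0)^2}=\kappa^2+o_P(1).\qquad\square$$

### 5.4 Proof of Theorem 3.3

*Step 1: the pilot.* Choose a Gaussian estimator whose risk in (2.3) tends to zero uniformly over $\Theta$. Condition on $M_0$, and note that $\Sigma_{M_0}\in\Theta$. For each $\epsilon>0$, the event $\{\nu\eta(\widehat M,\Sigma)>\epsilon\}$ has vanishing probability under $N_{\lfloor T/4\rfloor}(\Sigma_{M_0})$.

Theorem 3.1(ii) applies to arbitrary sequences. Hence this event also has vanishing probability under the converted data, uniformly over all $(\Sigma,M_0)$ with $\nu\eta(M_0,\Sigma)\le L$. By (A1), the two-stage pilot satisfies

$$\varepsilon:=\sup_{\Sigma\in\Theta}\mathbb E\min\big\{1,\sqrt{\nu\eta(\widehat M,\Sigma)}\big\}\to0 .$$

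Its law is the same for returns as for Gaussian rows, because it uses only directions.

*Step 2: the three blocks.* Let $G_j\sim N_{n_j}(\Sigma)$ be independent of each other and of the data. Condition on the directions of $R^{(3)}$ and on the pilots computed from them. By Theorem 3.1(i), we may replace $([V_1],[V_2])$ by $([G_1],[G_2])$, jointly with those directions, at total variation cost $C\varepsilon$.

After this replacement, the pilot for $V_3$ is $\widehat M(G_1)$, which is independent of $R^{(3)}$. A second application of Theorem 3.1(i), conditionally on $G_1$, $G_2$ and this pilot, gives

$$d_{\rm TV}\big(([V_1],[V_2],[V_3]),\ ([G_1],[G_2],[G_3])\big)\le C\varepsilon .$$

*Step 3: the common scale.* Rescaling the $V_j$ separately does not change $[Y]$ in (2.5). So we may replace $V_j$ by $\bar G_j=G_j/\|G_j\|_{\Sigma^{-1}}$. The blocks $\rho_j\bar G_j$ form an exact Gaussian sample, whereas

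$$Y_j=e^{\zeta_j}\rho_j\bar G_j,\qquad \zeta_1=\log\frac{\|\bar G_3\|_{M_2}}{\|\bar G_1\|_{M_2}},\qquad\zeta_2=\log\frac{\|\bar G_3\|_{M_1}}{\|\bar G_2\|_{M_1}},\qquad\zeta_3=0 .$$

The $\zeta_j$ are independent of the $\rho_j$. Also $d_{\rm TV}(e^\zeta\chi_N,\chi_N)\le C\sqrt N|\zeta|$, because the location family of $\log\chi_N$ has Fisher information $2N$. The remaining error is therefore at most

$$C\sum_{j=1}^2\mathbb E\min\{1,\sqrt{Td}\,|\zeta_j|\}.$$

For $M$ independent of $\bar G_j$, write $\|\bar G_j\|_M^2=(1+e_j)\operatorname{tr}(M\Sigma)/d$. The second moment of a traceless quadratic form on the sphere gives

$$\mathbb E(e_j^2\mid M)\le\frac{2\eta(M,\Sigma)}{n_jd}.$$

In each $\zeta_j$, the pilot is independent of both blocks it measures. If both of the corresponding errors are at most $1/2$ in absolute value, then $|\zeta_j|$ is at most the sum of their absolute values. Otherwise $\sqrt{Td}$ times that sum exceeds $1$. By Jensen's inequality, the remaining error is at most $C\varepsilon$. Thus $\Delta(\Theta)\le C\varepsilon\to0$. □

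### 5.5 Proof of Theorem 3.4

Put $n=T+2d$. In (2.3) we may restrict to pilots of trace one. The action space is then compact, the loss is bounded and continuous, and the model is dominated. By the minimax theorem (Strasser, 1985, Section 46), $r_n(\Theta)$ is the supremum of the Bayes risks over finitely supported priors. It suffices to show that the Bayes risk tends to zero for any sequence of such priors $\pi$.

Let $\Sigma\sim\pi$ and, given $\Sigma$, let $X\sim N_n(\Sigma)$. Let $\Sigma'$ be a draw from the posterior given $X$, conditionally independent of $\Sigma$. Then $(\Sigma',X)$ and $(\Sigma,X)$ have the same law. Put

$$Z=X\Sigma^{-1/2},\qquad D=\Sigma^{1/2}\Sigma'^{-1}\Sigma^{1/2}-I .$$

Using $\Sigma'^{-1}$ as the estimator and applying (F3), it is enough to prove

$$\nu\|D\|_F^2/d=o_P(1).\tag{5.4}$$

Let $X^{(1)}$ be the first $T$ rows of $X$, let $\mathcal U=(u_1,\dots,u_T)$ be their directions, and let $X^{(0)}$ be the other $2d$ rows. For a statistic $V$, write $i(V)=\log\{\pi(\Sigma\mid V)/\pi(\Sigma)\}$. Define

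$$i_0=i(X^{(0)},\mathcal U),\qquad i_1=i(X^{(0)},[X^{(1)}]),\qquad i_2=i(X),\qquad \Xi=i_2-i_0 .$$

The variable $\Xi$ measures the information in the lengths of the first $T$ rows. We show that equivalence forces $\Xi=o_P(d)$, and that this forces (5.4).

*Step 1: $i_2$ fluctuates by at most $O(d)$.* Let $\zeta=i_2-\mathbb E(i_2\mid\Sigma)$. For fixed $\Sigma$, the gradient of $i_2$ with respect to $Z$ is $Z\,\mathbb E(D\mid X,\Sigma)$. The Gaussian Poincaré inequality gives

$$\mathbb E\zeta^2\le\mathbb E\big(\|Z\|_F^2\|D\|^2\big).$$

The matrix $Z'=X\Sigma'^{-1/2}=Z\Sigma^{1/2}\Sigma'^{-1/2}$ is also standard Gaussian. The eigenvalues of $I+D$ lie between $s_{\min}^2(Z')/s_{\max}^2(Z)$ and $s_{\max}^2(Z')/s_{\min}^2(Z)$. Hence

$$\|D\|\le\frac{\|Z^\top Z/n-I\|+\|Z'^\top Z'/n-I\|}{s_{\min}^2(Z)/n}.$$

By (F2) and Hölder's inequality, $\mathbb E\zeta^2\le C\,nd\cdot d/n=Cd^2$.

*Step 2: the overall scale carries little information.* Let $\ell=\log\|X^{(1)}\|_F^2$. By Bayes' formula,

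$$i_2-i_1=\log\frac{p(\ell\mid X^{(0)},[X^{(1)}],\Sigma)}{p(\ell\mid X^{(0)},[X^{(1)}])}.$$

The numerator is a shifted $\log\chi^2_{Td}$ density, so it is at most $\sqrt{Td}$.

By Chebyshev's inequality, $\ell$ lies within $1$ of $\log\{T\|X^{(0)}\|_F^2/(2d)\}$ with probability tending to one. The probability that this happens while the denominator is below $1/d$ is at most $2/d$. Put $y=\log(d\sqrt{Td})$, so that $y\to\infty$ and $y=o(d)$. We conclude that

$$\mathbb P(i_1\ge i_2-y)\to1 .$$

Also $\mathbb Ee^{-\Xi}=1$, and so $\mathbb P(\Xi\ge-y)\to1$.

*Step 3: equivalence forces $\Xi=o_P(d)$.* Apply to $\mathcal U$ a conversion with error at most $\delta\to0$. Append $X^{(0)}$ to its output and call the result $\widetilde V$. For any function $\lambda(\Sigma)$, consider the set

$$\mathcal E=\big\{(\Sigma,v):\ \pi(\Sigma\mid v)>\pi(\Sigma)e^{\lambda(\Sigma)+y}\big\},$$

where $\pi(\cdot\mid v)$ is the posterior given $(X^{(0)},[X^{(1)}])=v$.

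Given $(X^{(0)},\mathcal U)$, the variables $\Sigma$ and $\widetilde V$ are independent. Therefore

$$\mathbb P\{(\Sigma,\widetilde V)\in\mathcal E,\ i_0\le\lambda(\Sigma)\}\le\mathbb E\sum_{\Sigma_0}\pi(\Sigma_0)e^{\lambda(\Sigma_0)}\mathbf 1\{(\Sigma_0,\widetilde V)\in\mathcal E\}\le e^{-y}.$$

It follows that

$$\mathbb P\{i_1>\lambda(\Sigma)+y\}\le\mathbb P\{i_0>\lambda(\Sigma)\}+e^{-y}+\delta .$$

Take $\lambda(\Sigma)=\mathbb E(i_2\mid\Sigma)+x$. By Step 2, uniformly in $x\in\mathbb R$,

$$\mathbb E\big[\mathbf 1\{\zeta-2y>x\}-\mathbf 1\{\zeta-\Xi>x\}\big]\le o(1).$$

Fix $0<\epsilon\le L/2$ and integrate over $|x|\le Ld$. The integral inside the expectation is always at least $-2Ld$. It is at least $-3y$ when $\Xi\ge-y$. For large $d$, it is at least $\epsilon d-2y$ when $\Xi\ge\epsilon d$ and $|\zeta|\le Ld/2$. Dividing by $d$ gives

$$\mathbb P(\Xi\ge\epsilon d,\ |\zeta|\le Ld/2)\to0 .$$

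By Step 1, $\limsup\mathbb P(\Xi\ge\epsilon d)\le C/L^2$. Since $L$ is arbitrary and $\Xi\ge-y$ with probability tending to one, $\Xi=o_P(d)$.

*Step 4: $\Sigma$ and $\Sigma'$ give nearly the same lengths.* For $t\le T$, let $\ell_t=\log|X_t|^2$ and $\theta_t=\log(u_t^\top\Sigma^{-1}u_t)$. Let $f_\theta$ be the density of $\log\chi_d^2-\theta$. Given $(\Sigma,X^{(0)},\mathcal U)$, the $\ell_t$ are independent with densities $f_{\theta_t}$.

Let $\bar f_t$ be the conditional density of $\ell_t$ given $(X^{(0)},\mathcal U,\ell_1,\dots,\ell_{t-1})$, and put $\alpha_t=\int(f_{\theta_t}\bar f_t)^{1/2}$. Then $e^{\Xi}=\prod_tf_{\theta_t}(\ell_t)/\bar f_t(\ell_t)$. Successive conditioning gives

$$\mathbb E\Big(e^{-\Xi/2}\prod_t\alpha_t^{-1}\Big)=1 .$$

By Markov's inequality and Step 3,

$$\sum_t(1-\alpha_t)\le-\sum_t\log\alpha_t\le\Xi/2+O_P(1)=o_P(d).$$

Each $\bar f_t$ is a function of $X$ alone. So the same conclusion holds when $\theta_t$ is replaced by $\theta_t'=\log(u_t^\top\Sigma'^{-1}u_t)$. Moreover,

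$$1-\int(f_\theta f_{\theta'})^{1/2}=1-\cosh\{(\theta-\theta')/2\}^{-d/2}\ge c\min\{1,d(\theta-\theta')^2\}.$$

The triangle inequality for Hellinger distance now gives

$$\sum_{t\le T}\min\{1,d(\theta_t-\theta_t')^2\}=o_P(d).$$

Put $Q=ZDZ^\top$. Then $e^{\theta_t'-\theta_t}=1+Q_{tt}/|Z_t|^2$. Since $\log T=o(d)$, we have $\max_t|Z_t|^2\le2d$ with probability tending to one. Also $\min\{1,d\log^2(1+x)\}\ge c\min\{1,dx^2\}$ for $x>-1$. Hence

$$\sum_{t\le T}\min\{1,Q_{tt}^2/d\}=o_P(d).\tag{5.5}$$

*Step 5: from the diagonal to the whole matrix.* The posterior depends on $X$ only through $X^\top X$. So, given $(\Sigma,\Sigma',X^\top X)$, the law of $Q$ is invariant under orthogonal conjugation. Each $Q_{tt}$ is then a fixed quadratic form evaluated at a uniform unit vector in $\mathbb R^n$. Its conditional second moment is

$$\frac{(\operatorname{tr}Q)^2+2\|Q\|_F^2}{n(n+2)}\ge\frac{\|Q\|_F^2}{n^2}.$$

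By (F1) and the independence of Gaussian length and direction, its fourth moment is at most $81$ times the square of its second moment. The Paley–Zygmund inequality shows that $Q_{tt}^2\ge\|Q\|_F^2/(2n^2)$ with conditional probability at least $c$. Consequently, with conditional probability at least $c/2$, this holds for at least $cT/2$ indices $t\le T$.

By (F2),

$$\|Q\|_F\ge s_{\min}^2(Z)\|D\|_F\ge n\|D\|_F/20$$

on an event that is determined by the conditioning variables and has probability tending to one. On that event, the left side of (5.5) is at least $cT\min\{1,\|D\|_F^2/d\}$ with conditional probability at least $c/2$. Thus

$$(T/d)\min\{1,\|D\|_F^2/d\}=o_P(1).$$

Since $T/d$ is bounded below, (5.4) follows. □

### 5.6 Proofs of Corollaries 3.1 and 3.2

Both proofs use the following inversion step. Suppose that $I\preceq\Sigma_0\preceq\kappa I$ and that a symmetric estimator satisfies $\|\widetilde\Sigma-\Sigma_0\|_F=o_P(\sqrt d)$. Put $\omega=\|\widetilde\Sigma\|_F/\sqrt d$. Clip the eigenvalues of $\widetilde\Sigma$ to $[\omega/(2\kappa),2\kappa\omega]$, and let $\widehat\Omega$ be the inverse of the result.

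Clipping is the Frobenius projection onto a convex set. With probability tending to one, $\omega\in[1/2,2\kappa]$, and then this set contains $\Sigma_0$. On that event,

$$\|\widehat\Omega\|\le4\kappa,\qquad\|\widehat\Omega-\Sigma_0^{-1}\|_F\le4\kappa\|\widetilde\Sigma-\Sigma_0\|_F .\tag{5.6}$$

The construction is scale equivariant, so the normalization of $\Sigma_0$ loses no generality.

*Proof of Corollary 3.1.* Rescale so that $I\preceq\Sigma\preceq\kappa I$. The banded sample covariance matrix of $\lfloor T/4\rfloor$ Gaussian observations has expected squared Frobenius error $O(bd/T)$. If $b=o(\min\{T,d\})$, then (5.6) and (F3) give

$$\nu\eta(\widehat\Omega,\Sigma)=O_P(b/T+b/d)=o_P(1).$$

Proposition 3.2 with $K=0$ and Theorem 3.3 yield $\Delta(\Theta)\to0$. When $d=O(T)$, the condition on $b$ is the same as $b=o(d)$.

Conversely, suppose that $b\ge cd$ along a subsequence, and put $n=T+2d$. Consider symmetric sign matrices $E$ with zero diagonal, supported on the leading $b\times b$ block. At least half of them have $\|E\|\le C\sqrt b$. A greedy packing selects $e^{cb^2}$ of these with pairwise Frobenius distances at least $cb$.

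For a small fixed $\epsilon$, the matrices $\Sigma_E=I+\epsilon n^{-1/2}E$ belong to $\Theta$. The divergences between the laws $N_n(\Sigma_E)$ are at most $C\epsilon^2b^2$. By Fano's inequality, no test identifies $E$ with worst-case error probability below $1/2$.

Suppose that a pilot $M$ has loss at most $x$ at two of these matrices, $\Sigma_1$ and $\Sigma_2$. Then each $\Sigma_j^{-1}$ is within $C\sqrt{dx}$ of a multiple of $M$, and the two multiples are comparable. Hence $\|\Sigma_2-a\Sigma_1\|_F\le C\sqrt{dx}$ for some $a>0$. Comparing the unit diagonals gives $|1-a|\le C\sqrt x$. Therefore $\|\Sigma_1-\Sigma_2\|_F^2\le Cdx$, which forces $x\ge cd/T$.

So an estimator with $\nu\eta=o_P(1)$ would identify $E$. It follows that $r_n(\Theta)\not\to0$, and Theorem 3.4 applies. □

*Proof of Corollary 3.2.* Rescale so that $I\preceq\Sigma_u\preceq\kappa I$. Obtain $\widehat\Omega$ from (A3) and (5.6), take $P$ from Lemma 5.4, and put $M=P\widehat\Omega P$.

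The matrix $M-\widehat\Omega$ has bounded operator norm and rank at most $2n_0=o(d)$. So $\|M-\Sigma_u^{-1}\|_F=o_P(\sqrt d)$. Also $0\preceq B^\top MB\preceq\|\widehat\Omega\|\,B^\top PB$. Since $NN^\top$ and $N^\top N$ have the same nonzero eigenvalues for any matrix $N$,

$$\|\Sigma^{1/2}M\Sigma^{1/2}-I\|_F=\|M^{1/2}\Sigma M^{1/2}-I\|_F\le\|\Sigma_u^{1/2}M\Sigma_u^{1/2}-I\|_F+\|B^\top MB\|_F=o_P(\sqrt d).$$

As $\nu$ is bounded, (F3) gives $r_{\lfloor T/4\rfloor}(\Theta)\to0$. Now apply Proposition 3.2 and Theorem 3.3. □

### 5.7 Proof of Corollary 3.3

Condition on $M$. Since $\Sigma_M\in\Theta$, Theorem 3.1(i) gives

$$\mathbb P\{\widehat{\mathbf w}^\top\Sigma_M\widehat{\mathbf w}\in\mathcal I(Y)\}\to1-\gamma .$$

With $h(u)=u^\top(\Sigma_M^{1/2}M\Sigma_M^{1/2}-I)u$, we have the identity

$$\widehat s\,\Sigma_M=(1+\bar h)\overline\Sigma,\qquad\bar h=\frac{\sum_t\xi_t^2h(U_t)}{\sum_t\xi_t^2}.$$

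This proves the coverage statement.

The first bound of Lemma 5.1 with $p=2+\log n$ gives

$$|\bar h|\le\max_t|h(U_t)|=O_P(\sqrt{\eta/d}\,\log n).$$

If $(\xi_t)$ is independent of $(U_t)$, then $\mathbb E(|\bar h|\mid M,(\xi_t))\le C\sqrt{\eta/d}$. This is $o_P(n^{-1/2})$ because $n\eta/d=o_P(1)$. □
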